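\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\GFP}{\mathsf{GFP}}
\newcommand{\GNF}{\mathsf{GNF}}
\newcommand{\GNFP}{\mathsf{GNFP}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\muML}{\mu\mathsf{ML}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\row}{\operatorname{row}}

\title[Defining and Separating Guarded Fixpoint Formulae]{The Decidability of
Defining and Separating Guarded Fixpoint Formulae in First-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
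First-order separability asks, for two sentences $\varphi,\varphi'$ of a
fixpoint logic, whether some first-order sentence holds in all models of
$\varphi$ and in no model of $\varphi'$. First-order definability is the case
$\varphi'=\neg\varphi$. Both problems are known to be decidable for the modal
$\mu$-calculus, while for guarded fixpoint logic even definability has been
open. We show that separability, and hence definability, is decidable for
guarded fixpoint logic and for the more expressive guarded negation fixpoint
logic. This holds also when the signature of the separator is prescribed.
Separators can be computed, and over the full signature they can be found in
the guarded fragment and the guarded negation fragment, respectively. Over
finite structures, we decide separability by these two fragments as well as
first-order definability. As a case study, we decide modal separability for the
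$\mu$-calculus with inverse modalities, nominals and the universal modality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A sentence \emph{separates} $\varphi$ and $\varphi'$ if it holds in every model
of $\varphi$ and in no model of $\varphi'$. Suppose that $\varphi$ and
$\varphi'$ may use recursion and the separator may not. Then the
\emph{separability problem} asks whether recursion is needed to tell the two
sentences apart. Its special case $\varphi'=\neg\varphi$, the
\emph{definability problem}, asks whether recursion can be eliminated from
$\varphi$.

For the modal $\mu$-calculus $\muML$ and modal logic $\ML$, both problems are
solved. Otto~\cite{Ott99} decided definability, and Jung and
Ko{\l}odziejski~\cite{JK26} decided separability. The latter authors also ask
what happens when $\muML$ is extended, for instance by inverse modalities or
nominals. Both solutions rest on the fact that a modal formula sees only a
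bounded prefix of a tree.

We study the two problems for the standard decidable generalizations of $\muML$
to arbitrary relational structures: \emph{guarded fixpoint logic}
$\GFP$~\cite{GW99} and \emph{guarded negation fixpoint logic}
$\GNFP$~\cite{BCS15}. The latter contains the two-way $\mu$-calculus, unions of
conjunctive queries, and monadic and frontier-guarded Datalog. Their
fixpoint-free parts are the guarded fragment $\GF$~\cite{ABN98} and the guarded
negation fragment $\GNF$. To our knowledge, it has been open whether Otto's
theorem extends even to $\GFP$; see the discussion in~\cite{BBV19}. The
following example shows why comparing prefixes no longer suffices.

\begin{exa}\label{ex:intro}
Read $E(c,x,y)$ as ``network $c$ has an edge from $x$ to $y$'', and let binary
relations mark the sources, the sinks and the red points of each network. These
properties are expressible in $\GFP$:
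\begin{itemize}
\item $\varphi_1$: in some network, a source reaches a sink;
\item $\varphi_2$: in every network there is no infinite path, sources are red,
sinks are not, and successors of red points are red.
\end{itemize}
Neither is first-order, but the negation of the three conditions on colours
separates them. No separator exists if the colour may not be mentioned. To see
this, take one network with two long disjoint paths, the first leading from a
source to a sink and the second unmarked. Exchanging the targets of the two
middle edges turns this model of $\varphi_1$ into a structure that can be
coloured to satisfy $\varphi_2$. No fixed first-order sentence notices the
exchange once the paths are long enough. Yet both structures have diameter two,
since every point is adjacent to $c$. \qed
\end{exa}

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
 & all structures & finite structures\\ \hline
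$\FO$-definability for $\GNFP$ & Theorem~\ref{thm:main} & Theorem~\ref{thm:finite}\\
$\GF$-separability for $\GFP$ & Theorem~\ref{thm:main} & Theorem~\ref{thm:finite}\\
$\GNF$-separability for $\GNFP$ & Theorem~\ref{thm:main} & Theorem~\ref{thm:finite}\\
$\FO$-separability for $\GNFP$, in a given signature & Theorem~\ref{thm:main} & not treated
\end{tabular}
\medskip
\caption{The problems shown decidable in this paper.}\label{tab:results}
\end{table}

Table~\ref{tab:results} lists our results. The main one is that
\emph{first-order separability of $\GNFP$-sentences is decidable}, also when
the signature of the separator is part of the input. In particular, one can
decide whether a $\GNFP$-sentence is first-order definable, and whether an
entailment between $\GNFP$-sentences has a first-order Craig interpolant.
Finite structures need a separate argument, because neither fixpoint logic has
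the finite model property. Our procedures are not elementary, and we do not
determine the exact complexity.

The proof represents models by trees of small overlapping substructures and
recognizes these trees by automata. Its core is a \emph{stretching theorem}: if
two models agree up to a certain computable depth, they can be cut up and
reassembled into models that agree up to any quantifier rank. The difficulty is
that an element, like $c$ above, may stay alive in an unbounded part of the
tree. Exchanges as in Example~\ref{ex:intro} then occur within the lifetime of
an element, and lifetimes of different elements overlap. We order elements by
age and argue by induction on the number of oldest elements that are held
fixed. The induction treats many trees at once, related by a chain of
equivalences of increasing precision.

The closest earlier results for guarded logics concern \emph{boundedness},
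which asks whether a given fixpoint is always reached in a bounded number of
steps~\cite{BOW14,BCO12,BCCV15}. This does not decide definability. The
sentence ``some point reaches $P$'' is first-order although its fixpoint is
unbounded. Benedikt, Bourhis and Vanden Boom~\cite{BBV19} decide definability
between guarded logics, for instance whether a $\GNFP$-sentence is expressible
in $\GFP$. On finite trees, definability is decidable for first-order logic
with the child relation~\cite{BS09} and for locally testable
languages~\cite{PS11}; on words, so is separability for the corresponding
classes~\cite{PRZ14}. From these three papers we take the ideas of exchanging
parts with equal neighbourhoods and of bounding the neighbourhood size that
matters. Their results do not apply here, since elements that are adjacent in a
structure can be introduced far apart in its tree. Separability can also be
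undecidable for quite weak devices on trees~\cite{Boj17}. See~\cite{KWZ25} for
a survey of separation and interpolation.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:foundations} derives
the main theorem from the stretching theorem, which is proved in
Section~\ref{sec:stretch}. Section~\ref{sec:finite} treats finite structures,
Section~\ref{sec:case} returns to modal logics, and Section~\ref{sec:final}
discusses what remains open.

\section{Preliminaries}\label{sec:prelims}

We write $[r]=\{1,\dots,r\}$. Input sentences use a finite relational signature
$\sigma$ with positive arities, and their models are nonempty. Constants are
added in Section~\ref{sec:case}. A \emph{fact} of a structure is an atom
$R(\bar a)$ true in it. A set or tuple is \emph{guarded} if it has at most one
element or all its elements occur in one fact. The $\tau$-reduct of $M$ is
$M|_\tau$, and $\equiv_m$ is agreement on first-order sentences of quantifier
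rank at most $m$.

We use Gaifman's theorem~\cite{Gai82}: every first-order formula $\psi(\bar x)$
is a Boolean combination of formulae evaluated in a bounded neighbourhood of
$\bar x$, and of sentences saying that there are $l$ elements at pairwise
distance more than $2r$ whose $r$-neighbourhoods satisfy a given formula. If
there are nullary relations, their atoms are further components.

A sequence of priorities is \emph{good} if the least priority occurring
infinitely often is even, and \emph{bad} otherwise. We use positional
determinacy of parity games, the translation of monadic second-order logic
(MSO) on infinite words into deterministic parity automata, and the
decidability and finite model property of $\muML$; see~\cite{GTW02}.

\subsection{Guarded Logics}
Formulae of $\GNF$ are built from atoms and equalities by $\wedge$, $\vee$,
$\exists$ and guarded negation $\alpha\wedge\neg\psi$, where the atom $\alpha$
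contains all free variables of $\psi$. Formulae with at most one free variable
may be negated freely. In $\GF$, negation is free, but quantifiers have the
form $\exists\bar y(\alpha\wedge\psi)$ with such an atom or an equality
$\alpha$. The logics $\GNFP$ and $\GFP$ add least fixpoints of positive
definitions without first-order parameters. Fixpoint predicates range over sets
of guarded tuples and are never used as guards. On sentences,
$\GF\subseteq\GNF$ and $\GFP\subseteq\GNFP$, and $\GNF$ has the finite model
property~\cite{BCS15}.

We work with the evaluation game in the following form. A \emph{system} is a
finite set of \emph{rules}. A rule $X$ has an owner ($\exists$ or $\forall$), a
priority, a finite $\sigma$-structure $C_X$ called its \emph{pattern}, a tuple
$\bar x_X$ of \emph{inputs} from $C_X$, and finitely many \emph{calls}
$Y(\bar z)$. In a call, $Y$ is a rule and $\bar z$ is guarded in $C_X$ or
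consists of inputs. The \emph{items} of $X$ are its calls and the facts of
$C_X$. Every element of $C_X$ is an input or occurs in an item.

The game on a structure $M$ starts at a distinguished rule $X_0$ without
inputs. At position $(X,\bar a)$, the owner chooses a homomorphism
$h:C_X\to M$ with $h(\bar x_X)=\bar a$. The opponent chooses a call $Y(\bar z)$,
and play continues at $(Y,h(\bar z))$. A player who cannot move loses, and
$\exists$ wins the infinite plays with a good sequence of priorities. All
tuples reached in a play are guarded. A system is \emph{guarded} if the
universe of each pattern is guarded or consists of inputs.

\begin{lem}\label{lem:system}
From a $\GNFP$-sentence $\varphi$ one can compute a system whose game is won by
$\exists$ exactly on the models of $\varphi$. For $\varphi\in\GFP$ the system
can be chosen guarded.
\end{lem}

\begin{proof}
This is the usual game for the normal form of~\cite{BCS15}. Conjoin each
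fixpoint atom and fixpoint formula with the positive existential formula saying
that its arguments are guarded. After distributing, every formula is a
disjunction of existentially quantified conjunctions. Identify equated
variables. Each conjunct is now a $\sigma$-atom or has its free variables
guarded by these atoms. The $\sigma$-atoms form a pattern owned by $\exists$,
and the other conjuncts are its calls. A disjunction, a negation or a fixpoint
unfolding is a rule whose pattern consists of inputs. Negation passes to a copy
of the rules with the owners exchanged. Priorities reflect the nesting and
polarity of fixpoints as usual. For $\GFP$ no distribution is needed: the
pattern of a quantifier is its guard.
\end{proof}

\subsection{Codes and Bisimulations}
Fix $k\geq1$. A \emph{block} is a structure with universe $[r]$, where
$0\le r\le k$. Let $I=\{i_1<\dots<i_l\}$ be a subset of a block $B$. A block $C$
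\emph{fits $B$ along $I$} if $j\mapsto i_j$ is an isomorphism from the
restriction of $C$ to $[l]$ onto the restriction of $B$ to $I$. A \emph{code} is
a directed graph with nodes labelled by blocks and edges labelled by sets $I$,
such that the target of an $I$-edge fits its source along $I$.

Codes are Kripke structures with one modality $\langle I\rangle$ for each
$I\subseteq[k]$. We write $\sim_n$ for $n$-bisimilarity and call its classes
\emph{$n$-types}. There are finitely many, and each is defined by a modal
formula.

The \emph{$\omega$-unravelling} of a code $G$ from $x$ is the tree of finite
paths from $x$, with every edge taken in countably infinitely many copies. The
\emph{decoding} $D(G,x)$ is the disjoint union of the blocks of this tree, in
which element $i_j$ of the source of each $I$-edge is identified with element
$j$ of its target. The elements coming from a node form its \emph{bag}. Each
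bag induces a copy of its block, and the nodes whose bags contain a given
element are connected.

Blocks thus list their elements from oldest to youngest. The \emph{level} of an
$I$-edge is the largest $i\geq0$ with $[i]\subseteq I$. It counts how many of
the oldest elements are retained. The level of a path is the least level of its
edges, and $\infty$ for an empty path.

\begin{defi}
A code is \emph{$n$-closed} if the following holds for all $i$. Whenever $x$ has
an outgoing edge of level at least $i$, and a possibly empty path of level at
least $i$ leads from $x$ to $y$, then $x$ has an $[i]$-successor $y'$ with
$y'\sim_n y$.
\end{defi}

\subsection{Automata}
An \emph{automaton} has a finite set $Q$ of states, some of them initial. A
state has a block, a priority, a set of \emph{allowed} pairs $(I,q')$, and a
family of \emph{requirements}, each a set of such pairs. In an allowed pair,
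the block of $q'$ fits the block of the state along $I$.

A \emph{run} is a graph with nodes labelled by states and edges labelled by
sets $I$, subject to three conditions. At every node, each outgoing edge gives
an allowed pair of edge label and target state. Each requirement of the node
contains the pair of some outgoing edge. Every infinite path has a good
sequence of priorities.

Replacing states by their blocks turns a run into a code. Bisimilarity,
closedness and decoding always refer to this code, so they ignore states. The
\emph{priority} of a finite path is the least priority of the source of one of
its edges, and $\infty$ for an empty path.

\section{Foundations of Separability}\label{sec:foundations}

\begin{defi}
An \emph{$\LL$-separator} of $\varphi,\varphi'$ is a sentence $\psi\in\LL$ with
$\varphi\models\psi$ and $\varphi'\models\neg\psi$. We write $\FO(\tau)$ for the
first-order sentences over $\tau$.
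\end{defi}

\begin{thm}\label{thm:main}
Given $\GNFP$-sentences $\varphi,\varphi'$ over $\sigma$ and
$\tau\subseteq\sigma$, one can decide whether they have an
$\FO(\tau)$-separator, and compute one if they do. If $\tau=\sigma$, the
separator can be chosen in $\GNF$. If moreover $\varphi,\varphi'\in\GFP$, it can
be chosen in $\GF$.
\end{thm}

The combinatorial content lies in the next theorem, which we prove in
Section~\ref{sec:stretch}.

\begin{thm}[Stretching]\label{thm:stretch}
From an automaton one can compute a number $n$ with the following property. Let
$x\sim_n x'$ be nodes of an $n$-closed run. Then for every $m$ there are runs
$R_1,R_2$ with nodes $y,y'$, carrying the states of $x,x'$ respectively, such
that $D(R_1,y)\equiv_m D(R_2,y')$.
\end{thm}

In the rest of this section we translate structures into codes and sentences
into automata, and deduce Theorem~\ref{thm:main}. Fix systems for $\varphi$ and
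$\varphi'$. Let $k$ bound the sizes of their patterns and the arities in
$\sigma$.

\subsection{From Structures to Codes}
The translation depends on the intended language $\LL$ of separators. This
language determines the \emph{admissible} $\sigma$-blocks and their
\emph{interfaces}.
\begin{itemize}
\item For $\LL=\FO(\tau)$, all blocks are admissible and all subsets are
interfaces.
\item For $\LL=\GNF$, all blocks are admissible and the guarded subsets are the
interfaces.
\item For $\LL=\GF$, the blocks with a guarded universe are admissible and all
subsets are interfaces. In this case the two systems are assumed guarded.
\end{itemize}
In the last two cases, $\tau=\sigma$.

The code $G(M)$ has a node $(B,g)$ for each admissible block $B$ and each
homomorphism $g:B\to M$ that is an embedding on every interface. The label of
this node is $B|_\tau$. There is an $I$-edge from $(B,g)$ to $(C,g')$ if $I$ is
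an interface of $B$, the block $C$ fits $B$ along $I$, and $g'(j)=g(i_j)$ for
all $j\le|I|$. The \emph{root} is the node with the empty block.

\begin{lem}\label{lem:code}
The code $G(M)$ is $n$-closed for every $n$. From a modal formula $\chi$ one can
compute an $\LL$-sentence that holds in $M$ iff $\chi$ holds at the root of
$G(M)$.
\end{lem}

\begin{proof}
If $(B,g)$ has an edge of level at least $i$, then $[i]$ is an interface of $B$.
Along a path of level at least $i$, neither the block nor the homomorphism
changes on $[i]$. So the end of the path is itself an $[i]$-successor of
$(B,g)$.

For $\LL=\FO(\tau)$, nodes are just repetition-free tuples of length at most
$k$, and the standard translation applies. In the other cases we define, by
induction, formulae $\chi_B(\bar x)$ such that a node $(B,g)$ satisfies $\chi$
iff $M\models\chi_B(g)$. Write $\chi$ as a positive combination of label tests
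and formulae $\langle I\rangle\chi'$ and $\neg\langle I\rangle\chi'$. Label tests
become truth values. For an interface $I$, translate $\langle I\rangle\chi'$ as
\[
\bigvee_C\exists\bar y\,\big(\delta_C(\bar x_I,\bar y)\wedge\chi'_C(\bar x_I,\bar y)\big),
\]
and for other $I$ as false. Here $C$ ranges over the admissible blocks fitting
$B$ along $I$. The formula $\delta_C$ lists the facts of $C$, and the negated
atoms and inequalities within each interface. Every negation is applied to a
formula whose free variables lie in an interface, so it can be guarded. For
$\LL=\GF$, the quantifier is guarded because the universe of $C$ is.
\end{proof}

\subsection{From Sentences to Automata}\label{sec:automata}

\begin{prop}\label{prop:automaton}
One can compute an automaton $\A_\varphi$ with $\tau$-blocks such that:
\begin{enumerate}
\item if $M\models\varphi$, then the root of $G(M)$ is bisimilar to a node with
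an initial state in a run that is $n$-closed for every $n$;
\item if $x$ has an initial state in a run $R$, then $D(R,x)$ is the
$\tau$-reduct of a model of $\varphi$.
\end{enumerate}
\end{prop}

The construction combines two known ideas: splitting conjunctive queries along
a tree decomposition~\cite{BCCV15,BBV19}, and summarizing the detours of a
two-way automaton~\cite{Var98}. We give it in full, since
Section~\ref{sec:finite} needs its details.

\begin{proof}
\emph{The refined game.} We let $\forall$ choose his homomorphisms gradually.
From a position $(X,\bar a)$ that he owns, he moves to the auxiliary position
$(X,F,\beta)$, where $F$ is the set of all items and $\beta$ maps $\bar x_X$ to
$\bar a$. He loses if there is no such map.

At $(X,F,\beta)$ he may extend $\beta$ to a partial map $\beta'$, adding only
elements that occur in $F$, and partition $F$ so that $\beta'$ is defined on
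every element shared by two parts. Then $\exists$ chooses a part $F'$, and play
continues with $F'$ and the restriction of $\beta'$ to its elements. If $F$ is a
single call $Y(\bar z)$ and $\beta(\bar z)$ is defined, he may instead move to
$(Y,\beta(\bar z))$. If $F$ is a single fact that $\beta$ maps to a fact, he wins
outright. Auxiliary positions get an even priority larger than all others.

Suppose $\forall$ wins the refined game. His strategy cannot stay among
auxiliary positions forever. So the replies of $\exists$ after $(X,\bar a)$ span
a finite tree. The maps in this tree are compatible, and their union is a
homomorphism. Playing these homomorphisms, he wins the original game. Hence
$\exists$ wins the refined game on every model of $\varphi$.

\emph{Tiles.} A position consists of one of finitely many kinds and a tuple.
Extend $\sigma$ to $\sigma^+$ by a relation for each kind; positions that belong
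to these relations are called \emph{tokens}. Add a relation for each pair of
kinds and each priority $\pi$, written $u\to_\pi v$ for positions $u,v$.
Guardedness still refers to $\sigma$. A \emph{tile} is a $\sigma^+$-block with an
admissible $\sigma$-reduct such that:
\begin{enumerate}
\item[(T1)] The initial position is a token, and $\to_\pi$ relates only tokens.
If $u\to_\pi v\to_{\pi'}w$, then $u\to_{\min(\pi,\pi')}w$. There is no
$u\to_\pi u$ with $\pi$ odd.
\item[(T2)] Let $u$ be a token of priority $\pi$ at which $\forall$ moves. In
the refined game on this block, he does not win outright at $u$. After each of
his moves, $\exists$ can ensure that the next position is a token $v$ with
$u\to_\pi v$.
\end{enumerate}
At a tile $B$ we allow all pairs $(I,C)$ where the tile $C$ fits $B$ along $I$.
We require a successor with a nonempty block. We also impose a requirement
for each token $(X,\bar a)$ with $X$ owned by $\exists$ and $\bar a$ guarded in
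$B$. With $I$ the set of entries of $\bar a$, it asks for an $I$-successor
containing a homomorphic image $h(C_X)$ in which $h(\bar x_X)$ is the copy of
$\bar a$, and $(X,h(\bar x_X))\to_\pi(Y,h(\bar z))$ for every call $Y(\bar z)$.
Here $\pi$ is the priority of $X$.

In a structure glued from tiles, a \emph{trace} is a sequence
$u_0\to_{\pi_0}u_1\to_{\pi_1}\cdots$. Each of its steps lies in some bag. We ask
of every infinite path of tiles that:
\begin{enumerate}
\item[(W)] no infinite trace with all steps in bags of this path is bad.
\end{enumerate}
This is an MSO property of infinite words. The automaton $\A_\varphi$ is the
product of the tile system with a deterministic parity automaton for (W). The
block of a state is the $\tau$-reduct of its tile. In an initial state the tile
has an empty universe and the word automaton is in its initial state.

\emph{Proof of (1).} Fix a uniform positional winning strategy for $\exists$ in
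the refined game on $M$. Take her winning positions as tokens. Put $u\to_\pi v$
if a nonempty path of priority $\pi$, consistent with the strategy, leads from
$u$ to $v$. For a node $(B,g)$, pull these relations back along $g$. The result
is a tile: for (T2), note that $g$ turns each move of $\forall$ on $B$ into a
move on $M$. All edges of $G(M)$ are allowed.

The requirement for $(X,\bar a)$ is met using the homomorphism that $\exists$
plays at $(X,g(\bar a))$. Its image lies in a subset of $M$ that induces an
admissible block, and we enumerate this subset starting with $g(I)$. Traces map
to plays consistent with the strategy, which gives (W). The product of $G(M)$
with the word automaton is therefore a run. Its nodes are bisimilar to their
projections, so it is $n$-closed by Lemma~\ref{lem:code}.

\emph{Two observations on traces.} Let $D^+$ be the decoding of a run with tiles
in place of blocks. Nodes now refer to the $\omega$-unravelling.
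\begin{enumerate}
\item[(O1)] Let $S$ be a connected set of nodes. A finite trace whose end tokens
lie in bags of $S$ can be replaced by one with the same ends and the same least
priority that has all its steps in bags of $S$.
\end{enumerate}
Indeed, assume that $S$ is finite and assign a node to each step. Consider the
subtree spanned by $S$ and these nodes, and a leaf $w\notin S$ of it. A maximal
sequence of steps assigned to $w$ starts and ends in the bag of the neighbour of
$w$. By (T1) it contracts to one step, which also lies in that bag. Repeat until
only $S$ is left.

Fix an odd $\pi$. Write $u\preceq v$ if a possibly empty trace with priorities
at least $\pi$ leads from $u$ to $v$, and $u\prec v$ if it can be chosen to
contain $\pi$. By (O1) and (T1), $\prec$ is irreflexive. For a finite or
infinite chain $u_0\prec u_1\prec\cdots$, choose nodes $w_j$ whose bags contain
$u_j$. Let $P_j$ be the undirected path from $w_j$ to $w_{j+1}$, and let $\nu$
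bound the number of tokens in a tile.
\begin{enumerate}
\item[(O2)] Every bag on $P_j$ contains a token $z$ with
$u_j\preceq z\preceq u_{j+1}$. Every node lies on at most $2\nu$ of the paths
$P_j$.
\end{enumerate}
The first part holds because the nodes containing some token of a given trace
are connected. The second follows, because tokens obtained for indices $j$ and
$j'\geq j+2$ are related by $\prec$ and so are distinct.

\emph{Proof of (2).} First, $D^+$ has no bad trace. Such a trace would give an
infinite $\prec$-chain for some odd $\pi$. By (O2), the union of the $P_j$ is an
infinite, locally finite tree. So some branch meets infinitely many $P_j$, and
its bags contain an infinite $\prec$-chain. By (O1), this contradicts (W).

It now suffices that, in the original game on $D^+$, player $\exists$ can keep
all positions tokens and make each round follow a trace of the same priority. If
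she owns $(X,\bar a)$, she uses the requirement at a bag in which $\bar a$ is
guarded. Otherwise, let $\forall$ choose $h$. By (T2), a step leads to an
auxiliary token $(X,F,\beta)$ with $\beta\subseteq h$.

Consider any such token in the bag of a node $w$. Let $S\ni w$ be a finite
connected set such that $h$ maps every item of $F$ into a bag of $S$. We show by
induction on $|S|$ that a trace through auxiliary tokens leads to
$(Y,h(\bar z))$ for some call $Y(\bar z)$ in $F$. Extend $\beta$ by $h$ on the
elements of $F$ that $h$ maps into the bag of $w$. Each item mapped into this
bag forms a part by itself. Group the other items by the component of
$S\setminus\{w\}$ that contains their image. This is a move of $\forall$ on the
tile at $w$, and (T2) selects a part.

If this part is a single item in the bag of $w$, then by (T2) it is not a fact,
and we reach the desired call. Otherwise it belongs to a component $S'$. The
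elements of the new token occur both at $w$ and in $S'$, hence at the neighbour
of $w$ in $S'$. The induction hypothesis applies there.
\end{proof}

\subsection{Deciding Separability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\LL$ be one of the three languages. Let $n$ be given by
Theorem~\ref{thm:stretch} for the disjoint union of $\A_\varphi$ and
$\A_{\varphi'}$. Let $T$ be the set of $n$-types of nodes with initial states in
$n$-closed runs of $\A_\varphi$, and define $T'$ likewise for $\A_{\varphi'}$.
Using propositions for states, $\muML$ can express that the reachable part of a
graph is an $n$-closed run. So $T$ and $T'$ can be computed by satisfiability
tests.

Suppose $T\cap T'=\emptyset$. Translate a modal formula defining $\bigcup T$ into
$\LL$ by Lemma~\ref{lem:code}. By Proposition~\ref{prop:automaton}(1), the result
separates $\varphi$ and $\varphi'$.

Suppose $T\cap T'\neq\emptyset$. Apply Theorem~\ref{thm:stretch} to the disjoint
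union of two witnessing runs. By Proposition~\ref{prop:automaton}(2), for every
$m$ there are $M\models\varphi$ and $M'\models\varphi'$ with
$M|_\tau\equiv_m M'|_\tau$. Hence there is no $\FO(\tau)$-separator.
\end{proof}

\section{Proof of the Stretching Theorem}\label{sec:stretch}

Fix an automaton with state set $Q$, and an $n$-closed run $R$. The constants
$c_i(d,p)$ below depend only on their arguments, $i$, $k$ and $|Q|$. In
particular, they do not depend on $n$ or $R$.

\subsection{Pieces and Bundles}
A piece is a part of a run during which the $i$ oldest elements stay alive.
Formally, an \emph{$i$-piece for $x\in R$} is a tree labelled like a run, whose
root has the state of $x$ and whose edges have level at least $i$. Its nodes may
have further outgoing edges of level below $i$, called \emph{exits}, whose
targets are nodes of $R$. We require:
\begin{enumerate}
\item[(P1)] Counting exits as edges, every node uses only allowed pairs and meets
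its requirements. Every infinite branch is good.
\item[(P2)] For every exit $e$ with target $y$, the run $R$ has a path from $x$
to $y$ with the same priority and level as the path from the root that ends with
$e$.
\end{enumerate}
For a piece $b$, let $D_s(b)$ be the decoding of its tree with the following
expansion. The elements of the root bag are constants. For each edge label $I$
and $s$-type $K$ there is a relation $P_{I,K}$. It contains the $I$-part of every
bag whose node has an $I$-exit with target of type $K$. The signature is finite,
and $D_s(b)\equiv_m D_s(b')$ implies $D_{s'}(b)\equiv_m D_{s'}(b')$ for $s'\le s$.

A \emph{$d$-bundle} is a finite nonempty set $\Lambda$ with a node $x_\rho\in R$
for each $\rho\in\Lambda$ and with equivalence relations
${\approx_1}\supseteq\dots\supseteq{\approx_d}$, where $\approx_1$ relates all
elements. For $\bar s=(s_1,\dots,s_d)$, the bundle is \emph{$\bar s$-coherent} if
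$\rho\approx_t\rho'$ implies $x_\rho\sim_{s_t}x_{\rho'}$. We call $\bar s$
\emph{$c$-sparse} if $s_1\geq c$, $s_{t+1}-s_t\geq c$ for all $t<d$, and
$s_d\le n$.

\begin{prop}\label{prop:pieces}
For $0\le i\le k+1$ and $d,p\geq1$ one can compute $c=c_i(d,p)\geq1$ with the
following property. Let $\bar s$ be $c$-sparse and let $\Lambda$ be an
$\bar s$-coherent $d$-bundle with at most $p$ elements. Then for every $m$ there
are $i$-pieces $b_\rho$ for the nodes $x_\rho$ such that, for all $t\le d$,
\[
\rho\approx_t\rho'\quad\text{implies}\quad D_{s_t-c}(b_\rho)\equiv_m D_{s_t-c}(b_{\rho'}).
\]
\end{prop}

The point is that the loss $c$ does not depend on $m$. A $0$-piece has no exits
and so is a run. Theorem~\ref{thm:stretch} therefore follows with $n=c_0(1,2)$,
$s_1=n$, and the bundle consisting of $x$ and $x'$.

\subsection{Gluing and Merging}
We need two auxiliary facts. The first is a standard composition argument. To
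\emph{glue} $(B,\bar b)$ to a tuple $\bar a$ of $A$ is to identify $\bar b$ with
$\bar a$ in the disjoint union. Both tuples are assumed repetition-free.

\begin{lem}[Gluing]\label{lem:glue}
Let $A\equiv_{k(m+1)}A'$, and let $P_\gamma$, $\gamma\in\Gamma$, be relations of
arity at most $k$ in their signature. For each $\gamma$, glue infinitely many
structures to every $P_\gamma$-tuple of $A$ and of $A'$. If all structures used
for the same $\gamma$ are $\equiv_m$-equivalent, together with their
distinguished tuples, then so are the two results.
\end{lem}

\begin{proof}
Duplicator maintains an Ehrenfeucht--Fra\"iss\'e game on $A,A'$ and answers moves
in these structures there. When Spoiler first enters a glued structure, she
plays the tuple to which it is glued, using at most $k$ rounds. She pairs the
structure with an unused one that is glued to the answering tuple for the same
$\gamma$. Within each pair she follows an $m$-round strategy.

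Facts with an element outside $A$ or $A'$ are preserved by the games on pairs. A
glued structure may also add a fact on chosen elements of $A$. At least $k$
rounds are left on $A,A'$, so its tuple has a matching $P_\gamma$-tuple in $A'$.
The structures glued there add the matching fact. The converse is symmetric.
\end{proof}

The second fact reduces a set with nested equivalences to classes of bounded
size. Put $f(h,L)=L_0\cdots L_{h-1}$, where $L_0=L$ and $L_{j+1}=2^{L_j}$.

\begin{lem}[Merging]\label{lem:merge}
Let $Y$ be a set labelled by finitely many labels, with equivalence relations
${\approx_1}\supseteq\dots\supseteq{\approx_h}$. There is a label-preserving map
$g:Y\to Y$ such that $g(y)\approx_1y$ for all $y$, and for all $u\le h$:
\begin{enumerate}
\item $y\approx_uy'$ implies $g(y)\approx_ug(y')$;
\item a $\approx_u$-class in which at most $L$ labels occur contains at most
$f(h,L)$ elements of $g(Y)$.
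\end{enumerate}
\end{lem}

\begin{proof}
The classes form a forest, with the $\approx_1$-classes as roots and the elements
of $Y$ as leaves. The \emph{sort} of a leaf is its label, and the sort of a class
is the set of sorts of its children. At each class keep one child of each sort.
Map $y$ to the surviving leaf under the same root whose ancestors have the same
sequence of sorts and which has the same label. This gives (1). Inside a class
with at most $L$ labels there are at most $f(h,L)$ such sequences, which gives
(2).
\end{proof}

\subsection{Construction of the Pieces}
We prove Proposition~\ref{prop:pieces} by downward induction on $i$. All nodes
$x_\rho$ are $1$-bisimilar, so either all or none of them have an outgoing edge
of level at least $i$. If none has, let $b_\rho$ be the single node $x_\rho$ with
its edges as exits. For $\rho\approx_t\rho'$ the structures $D_{s_t-1}(b_\rho)$
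and $D_{s_t-1}(b_{\rho'})$ are isomorphic, so any $c\geq1$ works. This includes
the base case $i=k+1$. From now on, $i\le k$ and all $x_\rho$ have such an edge.
We call the elements of $\Lambda$ \emph{rows}.

The plan is as follows. We build $b_\rho$ from \emph{zones}, each made of $\ell$
layers of $(i+1)$-pieces, for a large $\ell$. Whenever a zone begins in one row,
we supply a partner for it in every row, and attach the partner to the root of
that row along $[i]$. Partners remain equivalent for two consecutive zones.
Apart from the $i$ oldest elements, every small neighbourhood lies within two
consecutive zones, and so it reappears in the other rows. Because two
generations of partners overlap, the number of equivalence relations doubles.

\medskip\noindent\textbf{Constants.}
Let $\kappa=|Q|(|Q|+1)$ and $N_{d+1}=1$, and put
\[
N_t=f\big(2d,\ \kappa(p+1)N_{t+1}\big)\qquad\text{for }t=d,\dots,0.
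\]
Let $H\geq1$ be a computable bound on the number of isomorphism types of sets
with at most $N_0$ elements, $2d$ equivalence relations, and labels from a fixed
set of size $\kappa(p+1)N_1$. Put
\[
c'=c_{i+1}(2d,N_0),\qquad c=1+2Hc'.
\]
Given a $c$-sparse $\bar s$, define $\bar v=(v_1,\dots,v_{2d})$ by
\[
v_{2t-1}=s_t-1-Hc',\qquad v_{2t}=s_t-1.
\]
For $0\le j<H$, the tuple $\bar v-jc'$ (subtracting in each coordinate) is
$c'$-sparse, and
\begin{equation}\label{eq:scales}
v_{2t}-jc'\geq v_{2t-1},\qquad v_{2t-1}-(j+1)c'\geq s_t-c.
\end{equation}
The construction has two more parameters, $\ell$ and $m'$. They are chosen at the
end and may depend on $m$ and $\bar s$. We take bundles up to isomorphism.

\medskip\noindent\textbf{Seeds and their partners.}
A \emph{seed} is a $(v_1,v_3,\dots,v_{2d-1})$-coherent $d$-bundle $\Xi$ with a map
$\row:\Xi\to\Lambda$ such that:
\begin{itemize}
\item each $x_\xi$ is reachable in $R$ from $x_{\row(\xi)}$ by a path of level at
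least $i$;
\item each $\approx_t$-class has at most $N_t$ elements.
\end{itemize}
The bundle $\Lambda$, with the identity map, is a seed.

For every $\xi\in\Xi$ and every row $\rho$, we choose an $[i]$-successor
$x_{(\xi,\rho)}$ of $x_\rho$ so that
\begin{equation}\label{eq:partners}
x_{(\xi,\row(\xi))}\sim_nx_\xi,\qquad
\rho\approx_t\rho'\ \Rightarrow\ x_{(\xi,\rho)}\sim_{s_t-1}x_{(\xi,\rho')}.
\end{equation}
For $\row(\xi)$, this is possible because $R$ is $n$-closed. We treat the other
rows one at a time. For a new row $\rho$, take an already treated
$\rho'\approx_t\rho$ with $t$ maximal. Use $x_\rho\sim_{s_t}x_{\rho'}$ to match
the successor chosen for $\rho'$. If a treated $\rho''$ satisfies
$\rho''\approx_{t'}\rho$, then $t'\le t$ and $\rho''\approx_{t'}\rho'$. So
\eqref{eq:partners} is preserved.

We now form a $2d$-bundle $\Theta_\Xi=\Xi\times(\Lambda\cup\{*\})$. Put
$x_{(\xi,*)}=x_\xi$, $\row(\xi,*)=\row(\xi)$ and $\row(\xi,\rho)=\rho$. Let
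$\approx_u$ be the equivalence relation generated by the following pairs:
\begin{enumerate}
\item[(a)] two elements with the same first component whose rows are
$\approx_t$-equivalent, where $2t\geq u$;
\item[(b)] $(\xi,*)$ and $(\xi',*)$ with $\xi\approx_t\xi'$, where $2t-1\geq u$.
\end{enumerate}
This bundle is $\bar v$-coherent by \eqref{eq:partners} and the coherence of
$\Xi$. The first components of a $\approx_{2t}$-class lie in one
$\approx_{t+1}$-class of $\Xi$, and coincide if $t=d$. Hence
\begin{equation}\label{eq:sizes}
|\Theta_\Xi|\le(p+1)N_1,\qquad
\text{each $\approx_{2t}$-class has size at most }(p+1)N_{t+1}.
\end{equation}
The shift from $t$ to $t+1$ is what will keep the seeds from growing.

\medskip\noindent\textbf{Stages.}
A \emph{stage} over a seed $\Xi$ is a $2d$-bundle $\Phi$ in which each element
$\eta$ has an \emph{origin} $o(\eta)\in\Theta_\Xi$ and a value $\pi(\eta)$, a
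priority or $\infty$, such that:
\begin{enumerate}
\item[(S1)] $R$ has a path from $x_{o(\eta)}$ to $x_\eta$ of level at least $i$
and priority $\pi(\eta)$;
\item[(S2)] the origins of each $\approx_u$-class $K$ lie in a single
$\approx_u$-class $K^\circ$ of $\Theta_\Xi$, and $|K|\le f(2d,\kappa|K^\circ|)$.
\end{enumerate}
In particular, $|\Phi|\le N_0$. The \emph{label} of $\eta$ consists of $o(\eta)$,
$\pi(\eta)$ and the state of $x_\eta$. Its row is the row of its origin. The
\emph{shape} of $\Phi$ is its isomorphism type as a labelled set with equivalence
relations. There are at most $H$ shapes.

A stage has \emph{loss $j$} if it is $(\bar v-jc')$-coherent. The bundle
$\Theta_\Xi$ is a stage with loss $0$, where each element is its own origin and
has value $\infty$. The set of shapes of stages with loss $j$ is thus nonempty,
and it grows with $j$. So we can fix $j=j_\Xi<H$ such that
\begin{equation}\label{eq:stable}
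\text{each stage with loss $j+1$ has the shape of some stage with loss $j$.}
\end{equation}
Call the stages with loss $j_\Xi$ \emph{stable}. They include $\Theta_\Xi$.

Every $\approx_2$-class of a stable stage, with the relations
$\approx_2,\approx_4,\dots,\approx_{2d}$, is again a seed. Coherence follows from
\eqref{eq:scales}, and reachability from (S1). The bounds on the classes follow
from (S2), \eqref{eq:sizes} and the definition of $N_t$.

\medskip\noindent\textbf{One layer.}
Let $\Phi$ be a stable stage over $\Xi$, and $j=j_\Xi$. The induction hypothesis
provides $(i+1)$-pieces $a_\eta$ for the nodes $x_\eta$, $\eta\in\Phi$, such that
\begin{equation}\label{eq:layer}
\eta\approx_u\eta'\ \Rightarrow\
D_{v_u-(j+1)c'}(a_\eta)\equiv_{k(m'+1)}D_{v_u-(j+1)c'}(a_{\eta'}).
\end{equation}
Let $Y$ be the set of all exits of level exactly $i$ in these pieces. For such an
exit $e$ of $a_\eta$, let $x_e$ be its target and $o(e)=o(\eta)$. Let $\pi(e)$ be
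the minimum of $\pi(\eta)$ and the priority of the path in $a_\eta$ ending with
$e$. Label $e$ by $o(e)$, $\pi(e)$ and the state of $x_e$. For exits $e$ of
$a_\eta$ and $e'$ of $a_{\eta'}$, put
\begin{equation}\label{eq:exits}
e\approx_ue'\quad\text{iff}\quad\eta\approx_u\eta'\ \text{ and }\ x_e\sim_{v_u-(j+1)c'}x_{e'}.
\end{equation}

Let $g$ be given by Lemma~\ref{lem:merge}. For each $\approx_1$-class $K$ of $Y$,
the set $g(K)$ is a stage with loss $j+1$. Indeed, (S1) follows from (P2).
Condition (S2) holds because a class with origins in $K^\circ$ carries at most
$\kappa|K^\circ|$ labels. Using \eqref{eq:stable}, replace each $g(K)$ by a stable
stage of the same shape. This assigns to every $e\in Y$ a stable stage $\Phi_e$
and an element $\eta_e\in\Phi_e$ such that:
\begin{enumerate}
\item[(N1)] $\eta_e$ has the same label as $e$;
\item[(N2)] if $e\approx_ue'$, then $\Phi_e=\Phi_{e'}$ and
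$\eta_e\approx_u\eta_{e'}$.
\end{enumerate}

\medskip\noindent\textbf{Assembly.}
A \emph{site} is a tuple $\alpha=(\Xi,\Phi,\eta,z)$, where $\Phi$ is a stable stage
over the seed $\Xi$, $\eta\in\Phi$, and $0\le z<\ell$. We abbreviate
$(\Xi,\Theta_\Xi,\theta,0)$ by $\langle\Xi,\theta\rangle$. These are the sites at
which zones begin.

We define trees $T\alpha$ by simultaneous unfolding. Start with the piece
$a_\eta$ chosen for $\Phi$. Redirect each exit $e$ of level $i$ to the root of a
new copy of $T\alpha_e$, where
\[
\alpha_e=\begin{cases}
(\Xi,\Phi_e,\eta_e,z+1)&\text{if }z<\ell-1,\\
\langle\Xi_e,(\eta_e,*)\rangle&\text{if }z=\ell-1,
\end{cases}
\]
and $\Xi_e$ is the seed formed by the $\approx_2$-class of $\eta_e$ in $\Phi_e$.
Exits of level below $i$ remain exits.

Finally, $b_\rho$ is the tree $T\langle\Lambda,(\rho,*)\rangle$ with additional
$[i]$-edges, called \emph{jumps}. They lead from the root to the trees
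$T\langle\Xi,(\xi,\rho)\rangle$, for all seeds $\Xi$ and all $\xi\in\Xi$. Since
origins are preserved, all sites used in $b_\rho$ have row $\rho$.

\subsection{Correctness}

\begin{clm}
The tree $b_\rho$ is an $i$-piece for $x_\rho$.
\end{clm}

\begin{proof}
Redirection preserves target states by (N1). Jumps are allowed because they copy
edges of $R$ that leave $x_\rho$. This gives the local conditions in (P1).

Consider a path from the root of some $T\langle\Xi,\theta\rangle$ that ends with
its $z$-th edge of level $i$, where $1\le z\le\ell$. Let this edge come from the
exit $e$. By (N1) and induction on $z$, the element $\eta_e$ has origin $\theta$,
and $\pi(\eta_e)$ is the priority of the path. Now apply (S1) for $z=\ell$. It
shows that a path through one whole zone, from $\langle\Xi,\theta\rangle$ to
$\langle\Xi',\theta'\rangle$, has a counterpart in $R$. This counterpart is a
nonempty path from $x_\theta$ to $x_{\theta'}$, of the same priority and of level
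at least $i$.

A branch of $b_\rho$ contains at most one jump. If an infinite branch eventually
stays in one $(i+1)$-piece, it is good by (P1) for that piece. Otherwise it
crosses infinitely many zones. Their counterparts form an infinite path of $R$
with the same least recurring priority, so the branch is good as well.

For (P2), concatenate the following paths of $R$: the edge copied by the jump, if
there is one; the counterparts of the completed zones; the path given by (S1) for
the current site; and the path given by (P2) for the last $(i+1)$-piece.
\end{proof}

Fix $t\le d$. For a site $\alpha$ and $h\geq0$, define the \emph{window}
$W_h\alpha$ as follows. Cut $T\alpha$ at the first nodes reached after $h$ edges of
level $i$, keeping these nodes but deleting their outgoing edges and exits. Apply
$D_{s_t-c}$, and mark the elements in the bags of the cut nodes by a unary
\emph{boundary} predicate. Thus $W_0\alpha$ is the root block with all its
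elements marked.

\begin{clm}\label{clm:windows}
Let $\alpha=(\Xi,\Phi,\eta,z)$ and $\alpha'=(\Xi,\Phi,\eta',z)$ be sites.
\begin{enumerate}
\item If $\eta\approx_{2t-1}\eta'$, then
$W_{\ell-z}\alpha\equiv_{m'}W_{\ell-z}\alpha'$.
\item If $\eta\approx_{2t}\eta'$, then
$W_{2\ell-z}\alpha\equiv_{m'}W_{2\ell-z}\alpha'$.
\end{enumerate}
\end{clm}

\begin{proof}
We prove (1) for all seeds and then (2), each by downward induction on $z$. Let
$u=2t-1$ in the first case and $u=2t$ in the second.

The window $W_{h+1}\alpha$ arises from the decoding of $a_\eta$ by gluing
infinitely many copies of $W_h\alpha_e$ at each exit $e$ of level $i$. We apply
Lemma~\ref{lem:glue} to \eqref{eq:layer}. By \eqref{eq:scales}, the types that
\eqref{eq:layer} records for the remaining exits are at least as fine as those in
the windows. Suppose two exits $e,e'$ of level $i$, each from $a_\eta$ or
$a_{\eta'}$, are recorded by the same relation $P_{I,K}$ in \eqref{eq:layer}. Then
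$e\approx_ue'$ by \eqref{eq:exits}. By (N2), $\Phi_e=\Phi_{e'}$ and
$\eta_e\approx_u\eta_{e'}$. It remains to see that
$W_h\alpha_e\equiv_{m'}W_h\alpha_{e'}$.

For $z<\ell-1$, this is the induction hypothesis. Let $z=\ell-1$. In (1) we have
$h=0$, and the two root blocks are equal. In (2) we have $h=\ell$. Moreover,
$\Xi_e=\Xi_{e'}$, and $\eta_e,\eta_{e'}$ are $\approx_t$-equivalent in this seed. So
$(\eta_e,*)\approx_{2t-1}(\eta_{e'},*)$ by (b), and (1) applies.
\end{proof}

\begin{clm}
For suitable $\ell$ and $m'$, if $\rho\approx_t\rho'$ then
$D_{s_t-c}(b_\rho)\equiv_mD_{s_t-c}(b_{\rho'})$.
\end{clm}

\begin{proof}
The first $i$ elements $\bar a$ of the root bag belong to all bags. We
\emph{absorb} them: we delete them, and replace each relation by all relations
obtained by fixing some of its arguments to entries of $\bar a$. The rest of the
root bag becomes a distinguished tuple. Let $A,A'$ be the results for $b_\rho$ and
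$b_{\rho'}$. It suffices to show $A\equiv_mA'$. We absorb $\bar a$ in all windows
too, which preserves Claim~\ref{clm:windows}.

By Gaifman's theorem, there are $r,m''\geq1$, depending only on $m$ and the
signature, for which the following conditions suffice.
\begin{enumerate}
\item[(G1)] $A$ and $A'$ have the same nullary facts.
\item[(G2)] The $r$-neighbourhoods of the distinguished tuples are
$\equiv_{m''}$-equivalent.
\item[(G3)] For each element of either structure, infinitely many connected
components of the other contain an element with an $\equiv_{m''}$-equivalent
pointed $r$-neighbourhood.
\end{enumerate}
Take $r,m''$ that work for all $t\le d$, and put $\ell=2k(r+2)$. Let $m'$ exceed
the quantifier rank needed to describe the $\equiv_{m''}$-class of a pointed
$r$-neighbourhood, including the boundary predicate.

The \emph{height} of a node is the number of edges of level $i$ above it, not
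counting a jump. The height of an element is that of the topmost node containing
it. The position of an element in its block never increases along an edge. For
elements outside $\bar a$, it strictly decreases along edges of level $i$, as these
do not retain position $i+1$. So such an element survives fewer than $k$ edges of
level $i$. Consequently, the heights of adjacent elements of $A$ differ by less
than $k$.

Let $w$ be an element of $A$. On the path to its topmost node, choose the beginning
$\langle\Xi,\theta\rangle$ of a zone as follows. If the height of $w$ is below
$\ell/2$, take the target of the jump on this path, or the root if there is no
jump. Otherwise, choose the zone so that the height of $w$ exceeds that of its
beginning by a number in $[\ell/2,3\ell/2)$.

Consider the window $W_{2\ell}\langle\Xi,\theta\rangle$ at this node. By the choice
of $\ell$, the $r$-neighbourhood of $w$ avoids the boundary. In the second case it
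also avoids the root bag of the window. In the first case, nothing else is glued to
this bag once $\bar a$ is absorbed. So $w$ has the same $r$-neighbourhood in the
window as in $A$.

Let $\xi$ be the first component of $\theta$. The row of $\theta$ is $\rho$, so
$\theta\approx_{2t}(\xi,\rho')$ by (a). By Claim~\ref{clm:windows}(2), the window
$W_{2\ell}\langle\Xi,(\xi,\rho')\rangle$ has an element $w'$ with an equivalent
$r$-neighbourhood. In particular, this neighbourhood avoids the boundary. The tree
$T\langle\Xi,(\xi,\rho')\rangle$ is the target of a jump in $b_{\rho'}$. Hence $A'$
contains infinitely many copies of its decoding, each disconnected from the rest of
$A'$. In each of them, $w'$ has the same neighbourhood as in the window. By
symmetry, (G3) follows.

A nullary fact of $A$ comes from some zone, so it is transferred to $A'$ by the same
pair of windows. This gives (G1). Finally, $(\rho,*)\approx_{2t-1}(\rho',*)$ in
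$\Theta_\Lambda$ by (b). The $r$-neighbourhoods of the root bags lie in the first
zones, away from their boundaries. So Claim~\ref{clm:windows}(1) gives (G2).
\end{proof}

This proves Proposition~\ref{prop:pieces}, and with it
Theorems~\ref{thm:stretch} and~\ref{thm:main}.

\section{Finite Case}\label{sec:finite}

We now restrict entailment to finite structures. Decodings are infinite, so we must
extract finite models from them.

\begin{thm}\label{thm:finite}
Over finite structures, the following problems are decidable: $\GNF$-separability
of $\GNFP$-sentences, $\GF$-separability of $\GFP$-sentences, and first-order
definability of $\GNFP$-sentences. Separators and definitions can be computed.
\end{thm}

Following the work on finite satisfiability~\cite{Boj02,BB12}, we also control
traces that run backwards. Let $\A^{\mathrm{fin}}_\varphi$ be defined like
$\A_\varphi$, with the following MSO condition on infinite paths added to (W):
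\begin{enumerate}
\item[(W$^-$)] there is no sequence $\cdots\to_{\pi_1}u_1\to_{\pi_0}u_0$ with all
steps in bags of the path such that $\pi_0,\pi_1,\dots$ is bad.
\end{enumerate}

\begin{prop}\label{prop:finite}
Proposition~\ref{prop:automaton}(1) holds for $\A^{\mathrm{fin}}_\varphi$ and
finite $M$. Conversely, let $x$ have an initial state in a run $R$ of
$\A^{\mathrm{fin}}_\varphi$. If $D(R,x)$ satisfies a $\GNF$-sentence $\psi$, then
$\varphi\wedge\psi$ has a finite model.
\end{prop}

\begin{proof}
For finite $M$ the game is finite. A violation of (W$^-$) would give a cycle of odd
priority consistent with the winning strategy of $\exists$. This proves the first
statement.

For the second, we first make $R$ finite. Janin and Walukiewicz~\cite{JW96} show
that every MSO property of the $\omega$-unravelling of a pointed graph is expressed
in the graph by a $\muML$-formula. The decoding is MSO-interpretable in the
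$\omega$-unravelling. So $\muML$ can express that a node has an initial state in a
run whose decoding satisfies $\psi$. By the finite model property of $\muML$, we may
assume that $R$ is finite.

Next we bound the length of $\prec$-chains in $D^+$, for each odd $\pi$. We use the
notation of (O2). We claim that a descending path meets at most $L=2\nu|R|$ of the
paths $P_j$. Otherwise its bags contain a $\prec$-chain of more than $\nu|R|$ tokens.
Two of them, $z\prec z'$, are copies of the same token at two copies of the same node
of $R$. These two nodes are distinct, since $\prec$ is irreflexive. By (O1), a trace
witnessing $z\prec z'$ lies in the segment between them. This segment is a cycle of
$R$, and repeating it forever violates (W) or (W$^-$).

The union $U$ of the $P_j$ is a tree of degree at most $4\nu$, by (O2). Call a node
\emph{special} if it is some $w_j$ or has two children in $U$. A special node on a
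descending path is an end of the intersection of this path with some $P_j$. So every
descending path has at most $2L$ special nodes. Together with the degree bound, this
bounds the number of special nodes. By (O2), the length of the chain is bounded as
well.

Each token $u$ thus has a \emph{rank} $\bar r$ from a finite set, where $r_\pi$ is the
maximal length of a $\prec$-chain from $u$ for the odd priority $\pi$. Along a trace
of least priority $\pi'$, the components $r_\pi$ with $\pi\le\pi'$ do not increase.
If $\pi'$ is odd, then $r_{\pi'}$ decreases. Call such a change of rank
\emph{legal for $\pi'$}.

Introduce relations $X^{\bar r}$, and interpret them in the $\sigma$-reduct of $D^+$
by the guarded tuples $\bar a$ for which $(X,\bar a)$ is a token of rank $\bar r$.
Let $\chi$ say the following. The initial position has a rank. From every ranked
position $(X,\bar a)$, player $\exists$ can play one round so that she wins at once
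or reaches a ranked position, with a change of rank that is legal for the priority
of $X$.

The proof of Proposition~\ref{prop:automaton}(2) shows that our interpretation
satisfies $\chi$. After replacing nullary relations by their truth values, $\chi$ is
a $\GNF$-sentence. Indeed, every negated call is guarded by a fact of the pattern or
by the atom $X^{\bar r}(\bar x_X)$. Moreover, $\chi\models\varphi$, since an infinite
play with legal changes of rank is good. Thus $\chi\wedge\psi$ is a satisfiable
$\GNF$-sentence, and any of its finite models is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\LL$ be $\GNF$ or $\GF$. Compute $T$ and $T'$ as in the proof of
Theorem~\ref{thm:main}, now for $\A^{\mathrm{fin}}_\varphi$ and
$\A^{\mathrm{fin}}_{\varphi'}$. If they are disjoint, we get an $\LL$-separator over
finite structures as before.

Otherwise, let $\psi$ be any $\GNF$-sentence. Theorem~\ref{thm:stretch} yields runs
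of the two automata whose decodings agree on $\psi$. By
Proposition~\ref{prop:finite}, one of $\varphi\wedge\neg\psi$ and
$\varphi'\wedge\psi$ has a finite model. So $\psi$ is not a separator.

For definability we use two known results. Every $\GNFP$-sentence is invariant under
guarded negation bisimulations of some bounded width~\cite{BCS15,BBV19}. Over finite
structures, every first-order sentence with this invariance is equivalent to a
$\GNF$-sentence~\cite{Ott13}. Hence $\varphi$ is first-order definable over finite
structures iff $\varphi$ and $\neg\varphi$ are $\GNF$-separable over them.
\end{proof}

\section{Case Study: Inverse Modalities and Nominals}\label{sec:case}

We first extend the decision procedures from sentences to queries.

\begin{prop}\label{prop:constants}
For $\GNFP$-formulae with constants and free variables, first-order separability is
decidable, and so is first-order definability over finite structures.
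\end{prop}

\begin{proof}
Regard free variables as constants. The constants have finitely many atomic diagrams,
each first-order definable, so we can treat each diagram separately. The structure
with this diagram and no unnamed elements is first-order definable and can be
inspected directly. In all other structures, absorb the named elements as in
Section~\ref{sec:stretch}. First-order sentences translate in both directions.

A $\GNFP$-sentence is translated by splitting each quantifier and each fixpoint
predicate according to which arguments are named. Guards remain guards. The result
has simultaneous fixpoints, to which the proof of Lemma~\ref{lem:system} and
invariance under bisimulation apply unchanged. Now use the procedures of
Theorems~\ref{thm:main} and~\ref{thm:finite}.
\end{proof}

This lets us answer the question from~\cite{JK26} for three extensions of modal
logic.

\begin{thm}\label{thm:modal}
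Let $\ML^+$ extend $\ML$ by (i) inverse modalities, (ii) inverse modalities and the
universal modality, or (iii) both of these and nominals. Let $\muML^+$ be the
corresponding extension of $\muML$. Then $\ML^+$-separability of $\muML^+$-formulae
is decidable.
\end{thm}

\begin{proof}
The standard translation maps $\muML^+$ into $\GNFP$ with constants. By
Proposition~\ref{prop:constants}, it suffices to show that first-order separability
implies $\ML^+$-separability. This is the familiar upgrading argument
(cf.~\cite{Ott04}).

Suppose $\varphi,\varphi'$ have no $\ML^+$-separator. For every $r$ there are then
countable pointed models $M\models\varphi$ and $M'\models\varphi'$ that agree on all
$\ML^+$-formulae of depth $r+2$ over the signature of $\varphi,\varphi'$. In case
(i), replace both models by their disjoint union, keeping the respective
distinguished points. In all three cases, the models now realize the same types of
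depth $r+1$.

In each model, keep the named points. Replace the unnamed part by countably many
copies of its two-way $\omega$-unravelling from each of its points. Connect every copy
to the named points as its original is connected. The new models are bisimilar to the
old ones in the sense appropriate for $\ML^+$, so they satisfy $\varphi$ and
$\varphi'$.

Now absorb the named points, on which the two models agree. The $r$-neighbourhood of
a point is determined up to isomorphism by its type of depth $r+1$. Each such
neighbourhood occurs in infinitely many components of both models. By Gaifman's
theorem, the two pointed models agree on any given first-order formula once $r$ is
large enough. So there is no first-order separator.
\end{proof}

\section{Final Discussion}\label{sec:final}

The decidability results of Otto and of Jung and Ko{\l}odziejski over all models
extend from the $\mu$-calculus to $\GNFP$. Definability and separability in the
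guarded fragments remain decidable over finite structures. All of this rests on
Theorem~\ref{thm:stretch}, which mentions only automata and closed runs. It therefore
applies to any formalism that admits an analogue of
Proposition~\ref{prop:automaton}.

\subsection{Complexity}
The number of equivalence relations doubles at each of the $k+1$ steps of the
induction. As a result, our bound on $n$ is a tower of exponentials of height
$2^{O(k)}$ in $|Q|$, and the procedure then enumerates $n$-types. The only lower bound
we have for separability is inherited from satisfiability, which is
2\textsc{ExpTime}-complete~\cite{GW99,BCS15}: a sentence is separable from itself iff
it is unsatisfiable. For plain $\muML$, the exponential time procedure of~\cite{JK26}
is far better than ours.

\subsection{Open Problems}
The main question left is whether the nested equivalences are unavoidable, that is,
whether separability for $\GFP$ is non-elementary. Definability, and the modal cases
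of Theorem~\ref{thm:modal}, may well be easier. Over finite structures, we have not
treated arbitrary first-order separators or prescribed signatures. Finally, our
construction duplicates subtrees freely, so it does not cover logics with counting.

\end{document}
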